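\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}

\title[Subhyperbolic attracting skew products]{A short proof that subhyperbolic attracting skew products have no wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peters and Smit showed that a polynomial skew product has no wandering Fatou components in the basin of an attracting invariant fiber on which it is subhyperbolic. We give a short new proof, which treats geometrically attracting and super-attracting fibers together. The argument follows the derivative of the iterates along a single orbit, and needs neither area estimates nor a selection of good fibers. The main tool is an elementary lemma on logarithmic derivatives, applied to the equation of a preimage of a stable manifold.
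\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Sullivan \cite{Sullivan}, the Fatou components of a rational function are all eventually periodic. This fails in two variables. Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR} found wandering Fatou components for polynomial skew products
$$
F(z,w)=\bigl(f(z,w),g(w)\bigr),
$$
near the fiber over a parabolic fixed point of $g$. Our subject is the dynamics near the fiber over an attracting fixed point. As in \cite{PS} we take
$$
f(z,w)=z^d+a_{d-1}(w)z^{d-1}+\cdots+a_0(w),
$$
with $d\ge2$ and $g$ non-constant, and we do not ask that $F$ extend to $\mathbb P^2$. We give a new proof of the following result of Peters and Smit \cite{PS}.

\begin{thm}\label{thm:main}
Suppose that $g(0)=0$ and $|g'(0)|<1$, and let $B_g$ be the basin of $0$. If $p(z)=f(z,0)$ is subhyperbolic, then no Fatou component of $F$ in $\C\times B_g$ is wandering.
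\end{thm}

The case $g'(0)=0$ goes back to Lilov \cite{Lilov}, who needed no hypothesis on $p$. He showed that every disk in a nearby fiber has an iterate that meets a \emph{bulging} Fatou component, that is, one containing a Fatou component of $p$. Peters and Vivas \cite{PV} showed that this can fail when $g'(0)\neq0$, even for subhyperbolic $p$. Peters and Smit recovered it in almost every fiber. Their proof combines a linearization of the critical orbits, area estimates coming from John domains, the Borel--Cantelli lemma, equidistribution on a torus, and a hyperbolic area estimate for maps of large degree.

Ji \cite{Ji} extended Theorem \ref{thm:main} to a class of non-uniformly hyperbolic polynomials $p$, by proving that almost every orbit approaches the critical set slowly and deducing that derivatives along the fibers grow. Ji and Shen \cite{JS} treated all unicritical skew products by binding and parameter exclusion. The recent hyperbolic area method of Ye \cite{Ye} applies to skew products over Siegel disks, rather than over attracting basins.

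\medskip

The proofs in \cite{PS,Ji,JS} all control the critical orbits in almost every fiber. We avoid this step by using the derivative across the fibers together with the derivative along them. Theorem \ref{thm:main} then follows from a statement about one orbit.

\begin{prop}\label{prop:main}
Let $F$ be as in Theorem \ref{thm:main}, and let $x\in\C\times B_g$. Suppose that the matrices $DF^n(x)$ are invertible and tend to $0$. Then the orbit of $x$ tends to infinity or to an attracting cycle.
\end{prop}

Here is the idea. If the proposition fails, then the orbit must pass ever closer to a point that is mapped onto a saddle point. Let $h=0$ be the equation of the corresponding preimage of the stable manifold. Before the orbit leaves the saddle, the value of $h$ is magnified to unit size, so the logarithmic derivatives of $h$ turn into ordinary derivatives of iterates. This forces $h_z/h$ to be bounded and $wh_w/h$ to tend to $0$, and no holomorphic function allows both. For example, if $h=z^2+w$ and $h_z/h$ is bounded along a sequence tending to the origin, then $z^2/h\to0$, and so $wh_w/h\to1$.

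Beyond standard facts on subhyperbolic polynomials, we use the theorems of Montel and Koebe, the contraction principle, and the Puiseux factorization of a holomorphic germ. We do not reprove the statement of \cite{PS} on almost every fiber, nor the more general theorems of \cite{Ji,JS}.

\medskip

Several ingredients have a history. Lemma \ref{lemma:fatou} below is a form of the classical argument of Fatou, which is also the model for \cite{PS}. That a saddle point magnifies the dependence of critical orbits on the fiber is the idea behind the linearization maps of \cite{PV,PS}; Lemma \ref{lemma:saddle} is an infinitesimal substitute for those maps. Stable manifolds and growth of derivatives are used for this problem in \cite{Ji}. Lemma \ref{lemma:euler} is a special case of a known inequality of {\L}ojasiewicz type, $|h|\le C(|zh_z|+|wh_w|)$ for germs vanishing at the origin, which comes from the theory of integral closure; see \cite[Section 7.1]{HS} and \cite{LT}. We prove the case we need directly.

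In Section \ref{section:outline} we state the three lemmas and deduce Proposition \ref{prop:main} and Theorem \ref{thm:main}. The lemmas are proved in Sections \ref{section:fatou}, \ref{section:saddle} and \ref{section:euler}.

\section{Background and main argument}\label{section:outline}

Let $\J_p$ be the Julia set of $p$. It is the boundary of the basin of infinity, and has empty interior. Subhyperbolicity means that $p$ has no parabolic cycles and that its critical points in $\J_p$ are preperiodic. We use two standard consequences (see \cite[\S19]{Milnor}).
\begin{itemize}
\item Every orbit outside $\J_p$ tends to infinity or to an attracting cycle.
\item The closure $P$ of the post-critical set meets $\J_p$ in a finite set, and the periodic points in $P\cap\J_p$ are repelling.
\end{itemize}

In the definition of the Fatou set of $F$, locally uniform divergence to infinity is allowed. As $F$ is open, it maps Fatou components into Fatou components.

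Choose $R$ large and $\epsilon$ small, so that $W_\infty=\{|z|>R,\ |w|<\epsilon\}$ is a forward invariant subset of $\C\times B_g$ on which $|f(z,w)|>2|z|$. Since $DF$ is triangular, each attracting periodic point $a$ of $p$ gives an attracting periodic point $(a,0)$ of $F$. Choose a connected open neighborhood $W_a$ of $(a,0)$ that lies in the basin of its cycle and is mapped into itself by an iterate of $F$. Let $\A$ be the set of points whose orbits enter $W_\infty$ or some $W_a$. These orbits tend to infinity or to an attracting cycle. The set $\A$ is open and completely invariant, lies in the Fatou set, and contains $(\C\setminus\J_p)\times\{0\}$. Hence:
\begin{enumerate}
\item[(A)] A Fatou component that meets $\A$ is eventually periodic.
\item[(B)] An orbit in $(\C\times B_g)\setminus\A$ is bounded, and accumulates only on $\J_p\times\{0\}$.
\end{enumerate}

Write $e_1,e_2$ for the standard basis of $\C^2$. We measure a tangent vector $v$ at a point $y$ by the largest length it reaches under iteration:
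$$
\|v\|_y=\sup_{j\ge0}|DF^j(y)v|\in[0,\infty].
$$
This quantity is homogeneous, satisfies the triangle inequality, and does not increase under $DF$, that is, $\|DF(y)v\|_{F(y)}\le\|v\|_y$.

\medskip

The three lemmas are as follows.

\begin{lemma}\label{lemma:fatou}
If $\zeta\in\J_p$ and $|(p^j)'(\zeta)|\le1$ for all $j$, then some iterate of $p$ maps $\zeta$ to a repelling periodic point.
\end{lemma}

\begin{lemma}\label{lemma:saddle}
Let $a$ be a repelling periodic point of $p$. There are a constant $C$ and a function $u(z,w)=z-\sigma(w)$, with $\sigma$ holomorphic near $0$ and $\sigma(0)=a$, with the following property. If $y$ is close enough to $(a,0)$ and $\|e_1\|_y<\infty$, then $u(y)\neq0$ and
$$
|du_y(v)|\le C\,|u(y)|\,\|v\|_y\qquad\text{for all }v\in\C^2.
$$
\end{lemma}

\begin{lemma}\label{lemma:euler}
Let $h$ be holomorphic near $(\zeta,0)$, with $h(\zeta,0)=0$ and $h(\cdot,0)\not\equiv0$. There is no sequence of points tending to $(\zeta,0)$ along which
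\begin{equation}\label{eq:forbidden}
h\neq0,\qquad \frac{h_z}{h}\ \text{is bounded},\qquad \frac{wh_w}{h}\to0.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Suppose that $x\notin\A$. Write $x_n=(z_n,w_n)=F^n(x)$ and
$$
DF^n(x)=\begin{pmatrix}b_n&c_n\\0&\lambda_n\end{pmatrix}.
$$
Then $b_n\lambda_n\neq0$, and all entries tend to $0$. The chain rule gives
$$
\|e_1\|_{x_n}=\sup_{k\ge n}|b_k/b_n|<\infty\qquad\text{for every }n.
$$
Each tail of the sequence $|b_n|$ has a largest term, so there is an infinite set $\mathcal N$ with
\begin{equation}\label{eq:along}
\|e_1\|_{x_n}=1\qquad\text{for }n\in\mathcal N.
\end{equation}
By (B) we may shrink $\mathcal N$ so that $x_n\to(\zeta,0)$ along $\mathcal N$, with $\zeta\in\J_p$. Passing to the limit in $|DF^j(x_n)e_1|\le1$ gives $|(p^j)'(\zeta)|\le1$ for all $j$. By Lemma \ref{lemma:fatou}, $a=p^r(\zeta)$ is a repelling periodic point for some $r$.

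Next we look across the fibers. Since $\lambda_ne_2=DF^n(x)e_2-c_ne_1$, along $\mathcal N$ we have
$$
\|\lambda_ne_2\|_{x_n}\le\sup_{k\ge n}|DF^k(x)e_2|+|c_n|\to0.
$$
Moreover $w_n/\lambda_n$ is bounded. Indeed, $\beta(w)=g(w)/(wg'(w))$ is holomorphic near $0$, with $\beta(0)=1/\ell$, where $\ell\ge1$ is the order of $g$ at $0$. For large $n$,
$$
\Bigl|\frac{w_{n+1}}{\lambda_{n+1}}\Bigr|=|\beta(w_n)|\,\Bigl|\frac{w_n}{\lambda_n}\Bigr|\le\bigl(1+O(|w_n|)\bigr)\Bigl|\frac{w_n}{\lambda_n}\Bigr|,
$$
and $\sum|w_n|<\infty$. We conclude that
\begin{equation}\label{eq:across}
\|w_ne_2\|_{x_n}\to0\qquad\text{along }\mathcal N.
\end{equation}

Take $u$ from Lemma \ref{lemma:saddle} and put $h=u\circ F^r$. This function is holomorphic near $(\zeta,0)$, and $h(z,0)=p^r(z)-a$. For large $n\in\mathcal N$ the lemma applies at $y=x_{n+r}$. It gives $h(x_n)\neq0$ and
$$
\frac{|dh_{x_n}(v)|}{|h(x_n)|}\le C\,\|DF^r(x_n)v\|_{x_{n+r}}\le C\,\|v\|_{x_n}.
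$$
Take $v=e_1$ and $v=w_ne_2$. By \eqref{eq:along} and \eqref{eq:across}, these points $x_n$ satisfy \eqref{eq:forbidden}, contrary to Lemma \ref{lemma:euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (A) it is enough to show that $\A$ is dense in $\C\times B_g$. Suppose that an open ball $B\Subset\C\times B_g$ is disjoint from $\A$. On $B$ the second coordinate of $F^n$ tends uniformly to $0$, and $F^n(B)$ avoids $W_\infty$. So the maps $F^n|_B$ are uniformly bounded, and form a normal family. By (B) every limit map takes its values in $\J_p\times\{0\}$, and is therefore constant by the open mapping theorem. Thus $DF^n\to0$ on $B$.

None of the functions $\det DF^n$ vanishes identically, so there is a point $x\in B$ outside all their zero sets. The proof of Proposition \ref{prop:main} shows that $x\in\A$, a contradiction.
\end{proof}

\begin{remark}
The density of $\A$ also gives the corollary, noted in \cite{PS}, that all Fatou components near the invariant fiber are bulging. Let $D$ be a small round disk about $0$ in a Koenigs or B\"ottcher coordinate for $g$, and let $x\in\A\cap(\C\times D)$. For large $n$, the point $F^n(x)$ lies in a connected open set of the form $V\times g^n(D)\subset\A$. The map $F^n\colon\C\times D\to\C\times g^n(D)$ is proper and open. So the component of the preimage of this set that contains $x$ is mapped onto it, and hence meets $\{w=0\}$.
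\end{remark}

\section{Bounded derivatives in the invariant fiber}\label{section:fatou}

\begin{proof}[Proof of Lemma \ref{lemma:fatou}]
Let $L\subset\J_p$ be the set of subsequential limits of the orbit of $\zeta$, so that $p(L)=L$. Suppose that $L\not\subset P$. Then there is $\rho>0$ such that $D(p^j(\zeta),\rho)$ is disjoint from $P$ for infinitely many $j$. On such a disk $p^j$ has a univalent inverse branch sending the center to $\zeta$, and the derivative of this branch at the center has modulus at least $1$. By Koebe's one-quarter theorem its image contains $D(\zeta,\rho/4)$. So infinitely many iterates of $p$ map $D(\zeta,\rho/4)$ into a fixed bounded set. This is impossible, because that disk meets the basin of infinity.

Hence $L\subset P\cap\J_p$. Thus $L$ is finite and is permuted by $p$, so it consists of repelling periodic points. Let $q$ be a common period. Near $L$, the map $p^q$ strictly increases any nonzero distance to $L$. Since the distance from $p^{qj}(\zeta)$ to $L$ tends to $0$, it is eventually equal to $0$.
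\end{proof}

\section{Escape from a saddle point}\label{section:saddle}

\begin{proof}[Proof of Lemma \ref{lemma:saddle}]
Replacing $F$ by an iterate can only decrease $\|v\|_y$, so we may assume that $p(a)=a$. Fix $\kappa<1$ larger than both $|g'(0)|$ and $1/|p'(a)|$.

The graph of $\sigma$ will be the local stable manifold of $(a,0)$, whose construction we recall. Near $(a,0)$, let $\phi$ be the holomorphic solution of $f(\phi(z,w),w)=z$ with $\phi(a,0)=a$. Choose a small closed disk $\Delta$ about $a$, and then a small open disk $D$ about $0$, so that $g(D)\subset D$, $\phi(\Delta\times D)\subset\Delta$, and $|\phi_z|\le\kappa$ on $\Delta\times D$. The operator sending $\sigma$ to $w\mapsto\phi(\sigma(g(w)),w)$ is a contraction, in the supremum norm, of the space of holomorphic maps $\sigma\colon D\to\Delta$ with $\sigma(0)=a$. Its fixed point satisfies $f(\sigma(w),w)=\sigma(g(w))$. Therefore, in the coordinates $u=z-\sigma(w)$ and $w$, the map $F$ reads
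$$
(u,w)\mapsto\bigl(u\,m(u,w),\,g(w)\bigr),
$$
with $m$ holomorphic and $m(0,0)=p'(a)$.

Let $M$ be a bound for $|m_u/m|$ and $|m_w/m|$ near the origin. Choose $\delta>0$ with $M\delta\le(1-\kappa)/2$, so small that on $N=\{|u|\le\delta,\ |w|\le\delta\}$ this bound holds, $\sigma'$ is bounded, $|m|\ge1/\kappa$ and $|g'|\le\kappa$.

Let $y\in N$ with $\|e_1\|_y<\infty$. Write $(u_j,w_j)$ for the coordinates of $F^j(y)$, and $(\dot u_j,\dot w_j)$ for those of $DF^j(y)v$. If $u_0=0$, then the orbit stays in $N\cap\{u=0\}$, and $|DF^j(y)e_1|=\prod_{i<j}|m(0,w_i)|\to\infty$. Hence $u_0\neq0$, and there is a first time $T$ with $|u_T|>\delta$. For $j<T$ we have $|u_j|\le\kappa^{T-1-j}\delta$ and $|\dot w_j|\le\kappa^j|\dot w_0|$.

Put $\omega_j=\dot u_j/u_j$ and $S=\max_{0\le j\le T}|\omega_j|$. Taking the logarithmic derivative of $u_{j+1}=u_j\,m(u_j,w_j)$ gives
$$
|\omega_{j+1}-\omega_j|\le M\bigl(|\dot u_j|+|\dot w_j|\bigr)\le M\bigl(S|u_j|+|\dot w_j|\bigr)\qquad(j<T).
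$$
Summing the two geometric series, we find
$$
S\le|\omega_T|+\frac{M\delta S}{1-\kappa}+\frac{M|\dot w_0|}{1-\kappa}\le\frac{|\dot u_T|}{\delta}+\frac S2+\frac{M|\dot w_0|}{1-\kappa}.
$$
Since $\sigma'$ is bounded, $|\dot u_T|$ and $|\dot w_0|$ are at most a fixed multiple of $\|v\|_y$. Hence $|du_y(v)/u(y)|=|\omega_0|\le S\le C\|v\|_y$, with $C$ independent of $y$ and $v$.
\end{proof}

\section{Logarithmic derivatives near a curve}\label{section:euler}

We use the theorems of Weierstrass and Puiseux in the following form (see \cite[Section 8]{BK}). If $h$ is holomorphic near the origin and $h(\cdot,0)$ vanishes to finite order $k\ge1$ at $0$, then for some integer $l\ge1$ the function $h(z,w^l)$ is the product of a non-vanishing holomorphic germ and
\begin{equation}\label{eq:product}
\prod_{i=1}^k\bigl(z-\alpha_i(w)\bigr),
\end{equation}
where the $\alpha_i$ are holomorphic near $0$ and $\alpha_i(0)=0$.

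\begin{proof}[Proof of Lemma \ref{lemma:euler}]
Take $\zeta=0$, and suppose that such a sequence exists. Substituting $w^l$ for $w$, and lifting the sequence accordingly, multiplies $wh_w/h$ by $l$ and so preserves \eqref{eq:forbidden}. Dividing $h$ by a non-vanishing germ also preserves \eqref{eq:forbidden}. We may therefore assume that $h$ is the product \eqref{eq:product}.

After passing to a subsequence and relabeling, $\alpha_1(w)$ is a root nearest to $z$ at every point of the sequence. Use $z-\alpha_1(w)$ as the new first coordinate. This leaves $h_z/h$ unchanged and adds $w\alpha_1'h_z/h=o(1)$ to $wh_w/h$, so \eqref{eq:forbidden} still holds. Now $\alpha_1\equiv0$, and along the sequence $|z|\le|z-\alpha_i|$ for all $i$. The numbers
$$
s_i=\frac{\alpha_i}{\alpha_i-z}=1+\frac{z}{\alpha_i-z}
$$
thus satisfy $|s_i-1|\le1$. In particular they are bounded, and $\operatorname{Re}s_i\ge0$.

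Let $q_i\ge1$ be the order of $\alpha_i$ at $0$, with $q_i=1$ if $\alpha_i\equiv0$. Then $w\alpha_i'=(q_i+o(1))\alpha_i$, and so
$$
\frac{zh_z+wh_w}{h}=\sum_{i=1}^k\frac{z-w\alpha_i'}{z-\alpha_i}=k+\sum_{i=1}^k(q_i-1)s_i+o(1).
$$
The real part of the right-hand side is at least $k-o(1)$. The left-hand side tends to $0$ by \eqref{eq:forbidden}, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDPR} M. Astorg, X. Buff, R. Dujardin, H. Peters and J. Raissy, \emph{A two-dimensional polynomial mapping with a wandering Fatou component}, Ann. of Math. (2) \textbf{184} (2016), 263--313.

\bibitem{BK} E. Brieskorn and H. Kn\"orrer, \emph{Plane algebraic curves}, Birkh\"auser, 1986.

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem{Ji} Z. Ji, \emph{Non-uniform hyperbolicity in polynomial skew products}, Int. Math. Res. Not. (2023); arXiv:1909.06084.

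\bibitem{JS} Z. Ji and W. Shen, \emph{The wandering domain problem for attracting polynomial skew products}, arXiv:2209.01715.

\bibitem{LT} M. Lejeune-Jalabert and B. Teissier, \emph{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{17} (2008), 781--859.

\bibitem{Lilov} K. Lilov, \emph{Fatou theory in two dimensions}, PhD thesis, University of Michigan, 2004.

\bibitem{Milnor} J. Milnor, \emph{Dynamics in one complex variable}, third edition, Ann. of Math. Stud. 160, Princeton University Press, 2006.

\bibitem{PS} H. Peters and I. M. Smit, \emph{Fatou components of attracting skew-products}, J. Geom. Anal. \textbf{28} (2018), 84--110; arXiv:1508.06605.

\bibitem{PV} H. Peters and L. R. Vivas, \emph{Polynomial skew-products with wandering Fatou-disks}, Math. Z. \textbf{283} (2016), 349--366.

\bibitem{Sullivan} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou--Julia problem on wandering domains}, Ann. of Math. (2) \textbf{122} (1985), 401--418.

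\bibitem{Ye} Z. Ye, \emph{Hyperbolic area methods in meromorphic dynamics and elliptic polynomial skew products}, arXiv:2609.30067.

\end{thebibliography}

\end{document}
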